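\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Exact Quantum-Classical Optimization for Production Scheduling in Time $O^*(1.67^J)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work gives a worst-case guarantee for quantum-classical optimization of an industrial scheduling problem. Jobs are assigned to machines and sequenced, under an objective that combines setup times, squared machine loads and product values. We first model the problem as a dynamic program and then as a weighted set partitioning problem. For the second model we construct a bounded-error algorithm that returns an optimal schedule for $J$ jobs on any number of machines in time $O^*(1.67^J)$. The hidden factor is polynomial in the input length and the largest processing time. The same algorithm solves weighted Set Cover on $n$ elements in time $O^*(1.67^n)$, which improves the best known bound $O^*(1.70961^n)$ in the same model of quantum random-access memory. The results are asymptotic, and no experiments are reported.
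\end{abstract}

\begin{IEEEkeywords}
Combinatorial Optimization, Quantum Algorithms, Set Partitioning, Production \& Scheduling
\end{IEEEkeywords}

\section{Introduction}\label{sec:introduction}

In the Production Assignment and Scheduling problem, a planner distributes jobs over machines and orders the jobs on each machine. A good plan has short setups, even loads and a high product value. Awasthi \emph{et al.}~\cite{awasthi} took the problem from the planning of chemical reactors and benchmarked D-Wave's hybrid solver against Gurobi. They observed a speedup of about $1.5$ to $2$, with solutions up to $2.6\%$ worse than Gurobi's final ones. The hybrid solver is a black box, so they could not attribute the speedup to its quantum part. The problem has since been studied on a coherent Ising machine~\cite{cim}.

Such benchmarks guarantee neither optimality nor scaling. The standard exact method for problems of this kind is dynamic programming over subsets~\cite{bellman,heldkarp}, which takes time $O^*(2^n)$ for $n$ items. Ambainis \emph{et al.}~\cite{abi} combined a classical table with nested quantum search and reached $O^*(1.728^n)$ for the traveling salesperson problem (TSP) and Set Cover. Grange \emph{et al.}~\cite{grange} carried this approach over to scheduling. Miyamoto~\cite{miyamoto} recently lowered the base to $1.70961$. To our knowledge this is the best bound for Set Cover with unrestricted sets; see the comparison in~\cite{mengtupker}. Both~\cite{abi} and~\cite{miyamoto} fix their search spaces without looking at the costs.

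With one machine, our problem is a TSP. Following the refutation of the Exponential Time Hypothesis, recent preprints give subexponential classical algorithms for the TSP~\cite{tsp} and for Set Cover with sets of bounded size~\cite{kkn}; see also~\cite{cmz}. We know of no extension to scheduling with arbitrarily many machines and jobs per machine. For unrestricted Set Cover, a subexponential algorithm is equivalent to $\mathsf{FPT}=\mathsf{W}[1]$~\cite{fpt}. Our proofs do not depend on any of these preprints.

In this work we solve the scheduling problem exactly with base $1.67$, and obtain the same base for weighted Set Cover. We cut a schedule into many short pieces and ask how often groups of optimal pieces occur in optimal solutions of random subproblems. If all groups of a certain size occur often, sampling finds them and yields sparse search spaces. Otherwise some rare group leaves only a few candidates for each remaining piece. We guess that group, find the candidates by quantum tree size estimation, and complete the solution by a collision search.

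The closest idea is that of Meng and Tupker~\cite{mengtupker}. They predict pieces of a canonical optimum from random subproblems, relative to a prefix chosen against a concave function, and obtain base $2^{9600/9601}$ in polynomial space. Reductions to sparse instances also drive~\cite{kkn,cmz}. Our collision search is Schrottenloher's scheme for $k$-XOR~\cite{schrottenloher}, adapted to weighted partitions; see~\cite{chukhin} for worst-case $k$-SUM. The new parts are the computation of the candidates by tree size estimation, whose cost falls exactly as the cost of guessing rises, and the two-case algorithm built on it.

\section{Problem description and mathematical models}\label{sec:modeling}

We state the problem and give two exact models. The first suits classical dynamic programming, and the second is the input of the quantum-classical algorithm. Logarithms are binary and $H$ is the binary entropy function. We use the standard bounds $\binom{n}{xn}\le 2^{H(x)n}$ and, for $x\le 1/2$, $\sum_{j\le xn}\binom nj\le 2^{H(x)n}$.

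\subsection{Problem definition}

There are jobs $\mathcal J=\{1,\dots,J\}$ and machines $\mathcal M=\{1,\dots,M\}$. Job $j$ may run on the machines in a nonempty set $\mathcal E_j\subseteq\mathcal M$. On machine $m$ it takes time $p_j^m\in\{0,\dots,P\}$ and yields the value $v_{j,m}$. If job $j$ directly follows job $i$ on a machine, written $i\to j$, the setup time $s_{i,j}$ is incurred.

A schedule gives each machine a sequence of eligible jobs so that every job occurs exactly once. Let $m(j)$ be the machine of job $j$, and let $t_m$ be the total processing time on machine $m$. We minimize
\begin{equation}\label{eq:objective}
w_1\sum_{i\to j}s_{i,j}+w_2\sum_{m}t_m^2-w_3\sum_{j}v_{j,m(j)}+\sum_{m\text{ used}}o_m .
\end{equation}
All data, including the weights $w_1,w_2,w_3$, are integers written in binary. The start-up costs $o_m$ are an addition of ours, and $o_m=0$ gives the problem of~\cite{awasthi}. The notation $O^*$ hides a polynomial in the input length and $P$.

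\subsection{Dynamic programming formulation}\label{sec:dp}

Let $k$ be a constant multiple of $1000$, fixed in Section~\ref{sec:runtime}. We add fewer than $k$ dummy jobs so that the resulting job set $U$ has size $n=kq$ for an integer $q$. The dummy jobs are eligible only on one new machine, which accepts no other job, and all new data are zero.

We read a schedule machine by machine. A \emph{state} $(m,i,\ell)$ records the current machine, its last job and its load $\ell\le nP$. The initial state is $(0,0,0)$. From $(m,i,\ell)$, a job $j$ can be read in two ways. If $m\in\mathcal E_j$, we may move to $(m,j,\ell+p_j^m)$ at cost
\begin{equation}
w_1s_{i,j}+w_2\big((\ell+p_j^m)^2-\ell^2\big)-w_3v_{j,m}.
\end{equation}
For any $m'\in\mathcal E_j$ with $m'>m$, we may move to $(m',j,p_j^{m'})$ at cost
\begin{equation}
o_{m'}+w_2\,(p_j^{m'})^2-w_3v_{j,m'}.
\end{equation}
Schedules correspond bijectively to walks from the initial state that read each job once. The squares telescope, so the cost of such a walk is~\eqref{eq:objective}. There are $Q=O(Mn^2(P+1))$ states. Storing the cheapest walk for each end state and each set of jobs read solves the problem in time $O^*(2^J)$.

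\subsection{Set partitioning model}\label{sec:partition}

Let $z_0$ be the initial state. We enumerate the at most $Q^k$ choices of the states $z_1,\dots,z_k$ reached after $q,2q,\dots,kq$ jobs. For a \emph{slot} $i\in[k]=\{1,\dots,k\}$ and a $q$-set $X\subseteq U$, let $f_i(X)$ be the least cost of a walk from $z_{i-1}$ to $z_i$ that reads exactly the jobs of $X$, each once. With
\begin{equation}
\eta=H(1/k)\ge 1/k,
\end{equation}
the dynamic program tabulates all $f_i$ in time $O^*(2^{\eta n})$. It remains to solve
\begin{equation}\label{eq:partition}
\min\Big\{\sum_{i=1}^k f_i(X_i): U=X_1\sqcup\dots\sqcup X_k,\ |X_i|=q\Big\}.
\end{equation}
Walks can be cut and concatenated at the $z_i$, so the least of these minima is the optimum of~\eqref{eq:objective}.

We normalize the costs in two steps. Infinite entries are replaced by one number that exceeds $2k$ times the absolute value of every finite entry. An optimum uses this number only if it must, and then we discard the choice of states. Next we replace $f_i(X)$ by
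\begin{equation}\label{eq:ties}
2^{kn}f_i(X)+\sum_{j\in X}2^{(i-1)n+j-1},
\end{equation}
where $U=[n]$. This only breaks ties. Let $b$ bound the bit length of the resulting costs.

A \emph{packing} $\Phi$ is a set of pairs $(i,X)$ with distinct slots $i$ and pairwise disjoint $q$-sets $X$. We write $f(\Phi)$ for its total cost, $U(\Phi)$ for the union of its sets, and $\Phi_I$ for its restriction to the slots in $I$. The \emph{level} of a packing, or of a set of slots, is its number of slots divided by $k$.

By~\eqref{eq:ties}, different packings have different costs. Hence, for $I\subseteq[k]$ and $Z\subseteq U$ with $|Z|=|I|q$, there is a unique cheapest packing $\opt(I,Z)$ with slots $I$ and union $Z$. We call these packings \emph{canonical}. Our target is $\Phi^*=\opt([k],U)$, whose sets we denote by $X_i^*$.

\begin{lemma}\label{lem:hereditary}
Every restriction of a canonical packing is canonical.
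\end{lemma}
\begin{proof}
Otherwise, replace the restriction by a cheaper packing with the same slots and union. This makes the whole packing cheaper without changing its slots or union.
\end{proof}

\section{Algorithm and results}\label{sec:results}

\begin{theorem}\label{thm:main}
In the model of Section~\ref{sec:solvers}, an optimal schedule for~\eqref{eq:objective} can be found with probability at least $2/3$ in time $O^*(1.67^J)$.
\end{theorem}

\subsection{Quantum solvers}\label{sec:solvers}

As in~\cite{miyamoto}, precomputed classical data can be read, and quantum workspace can be read and written, at addresses in superposition. We use the following bounded-error routines.

\emph{Amplitude amplification}~\cite{bhmt}. If a procedure has a recognizable success of probability at least $p$, then $O(p^{-1/2})$ calls to it and its inverse produce a success. More precisely, let the success probability be $\sin^2\theta$ and let $\rho$ be odd. Then $\rho$ calls multiply the probability of each successful outcome by $\sin^2(\rho\theta)/\sin^2\theta$.

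\emph{Minimum finding}~\cite{dh}. The least of $R$ values can be found with $O(\sqrt R)$ evaluations.

\emph{Claw finding}~\cite{ambainis-ed,bjlm}. Given two functions on domains of size at most $R$, a pair of arguments with equal values can be found, if one exists, in time $R^{2/3}$ times a polynomial in the evaluation time and $\log R$.

\emph{Tree routines.} Suppose a rooted tree is given by procedures that return the parent and the children of a vertex. Let $D$ bound its depth, its branching and the length of a vertex name. For any $B\ge1$, each of the following takes $\sqrt B\poly(D,\log B)$ calls and further operations.
\begin{itemize}
\item The \emph{size test} of Ambainis and Kokainis~\cite{ak} accepts if the tree has at least $B$ vertices, and rejects if it has fewer than $B/2$. The time bound holds however large the tree is.
\item Montanaro's \emph{backtracking}~\cite{montanaro} finds a marked vertex, if there is one and the tree has at most $B$ vertices. By binary search, it also finds a vertex of least integer value, at an extra factor polynomial in the bit length of the values.
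\end{itemize}
The versions for binary trees suffice here, because the first-child, next-sibling representation has the same vertices and depth at most $D^2$.

By polynomially many repetitions, we give every call to a subroutine an error of at most $2^{-(n+b)^2}$. There are $2^{O(n)}\poly(b)$ calls in total, so the usual hybrid argument lets us treat them as error-free wherever their answer is specified. The oracles that we pass to minimum finding, claw finding and the tree routines have unique answers, so their workspace can be uncomputed.

\subsection{Algorithmic setup}

We say that a quantity has \emph{rate} $r$ if it is at most
\[
2^{(r+O(\eta))n}\poly(n,b).
\]
The constant in $O(\eta)$ is absolute, while the polynomial may depend on $k$. For example, the number of $q$-sets has rate $0$. We fix
\begin{equation}\label{eq:constants}
\begin{aligned}
\beta&=0.209, & \tau&=0.436, & \sigma&=0.16,\\
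\gamma&=3.09, & d&=0.261, & T&=0.7397,
\end{aligned}
\end{equation}
and put
\begin{equation}
\kappa=\frac\tau2+\frac\tau4\,H\Big(1-\frac{2\beta}\tau\Big).
\end{equation}
We will solve~\eqref{eq:partition} at rate $T$. We may assume that $n$ is large compared with $k$. By binary search, it suffices to find a partition of cost at most $K$ whenever $K\ge f(\Phi^*)$. Every output is verified, so a wrong guess cannot cause a false answer.

Let $\mathcal C$ be the family of canonical packings of level at most $\tau$. Its members correspond bijectively to the pairs $(I,Z)$ with $|I|\le\tau k$ and $|Z|=|I|q$. Thus
\begin{equation}\label{eq:N}
N:=|\mathcal C|=\sum_{r\le\tau k}\binom kr\binom n{rq}\le 2^{k+H(\tau)n}.
\end{equation}
For a packing $\Phi$, define
\begin{equation}
\deg(\Phi)=|\{\Psi\in\mathcal C:\Psi\supseteq\Phi\}|,\qquad \mu(\Phi)=\frac{\deg(\Phi)}N .
\end{equation}
By Lemma~\ref{lem:hereditary}, $\deg(\Phi)\ge1$ exactly when $\Phi\in\mathcal C$. This includes every $\Phi^*_I$ of level at most $\tau$. A packing has at most one set in each slot, so for any slot $i$ not used by $\Phi$,
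\begin{equation}\label{eq:sum}
\sum_X\deg\big(\Phi\cup\{(i,X)\}\big)\le\deg(\Phi).
\end{equation}
The family $\mathcal C$ is too large to store. The next lemma gives access to it, starting from the nested search of~\cite{abi}.

\begin{lemma}\label{lem:access}
After a classical precomputation of rate $H(\beta)$, the following hold.
\begin{enumerate}
\item[(a)] We can test membership in $\mathcal C$, and draw a uniform member of $\mathcal C$, at rate $\kappa$.
\item[(b)] For $B\ge1$, there is a test that accepts $\Phi$ if $\deg(\Phi)\ge B$ and rejects it if $\deg(\Phi)<B/2$. Its time is $\sqrt B$ times a factor of rate $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
We tabulate $\opt(I,Z)$ for all levels up to $\beta$, by trying every set for the last slot. This has rate $H(\beta)$.

For a level $x\in(\beta,\tau/2]$, split $I$ into parts of levels $\beta$ and $x-\beta\le\beta$. Both parts are tabulated, and $Z$ has at most $\binom{\tau n/2}{\beta n}$ corresponding splits. Minimum finding therefore gives $\opt(I,Z)$ at rate $\frac\tau4H(1-2\beta/\tau)$. For a level in $(\tau/2,\tau]$, split $I$ into two parts of level at most $\tau/2$. We minimize over the at most $2^{\tau n}$ splits of $Z$, solving the two parts one after the other. This has rate $\kappa$.

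To test membership, we check the level of $\Phi$ and compare $\Phi$ with the optimum for its slots and union. To sample, we draw $(I,Z)$ uniformly and solve it. This proves~(a).

For (b), reject if $\Phi\notin\mathcal C$. Otherwise, arrange the members of $\mathcal C$ that contain $\Phi$ in a tree with root $\Phi$. The parent of $\Psi$ is obtained by deleting its largest slot not used by $\Phi$. The parent lies in $\mathcal C$ by Lemma~\ref{lem:hereditary}, so the tree has exactly $\deg(\Phi)$ vertices. Its depth is at most $k$, and the children of a vertex can be listed by at most $k2^{\eta n}$ membership tests. Apply the size test.
\end{proof}

\subsection{Two search routines}

The first routine completes a solution from short candidate lists. Its structure and the exponent $2/7$ are from~\cite{schrottenloher}.

\begin{lemma}\label{lem:lists}
Let $U'\subseteq U$ and $7\le r\le k$. Suppose each of $r$ slots has a list of at most $L$ candidate $q$-subsets of $U'$. If the lists contain a partition of $U'$ of cost at most $K'$, then we can find one with constant probability in time $L^{2r/7+2}\poly(n,b)$.
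\end{lemma}
\begin{proof}
Divide the slots into groups $G_1,\dots,G_4$, where $|G_2|=|G_4|=e:=\lceil2r/7\rceil$ and $|G_1|,|G_3|\le3r/14+1$. For each of $G_2$ and $G_4$, enumerate the packings allowed by the lists and keep the cheapest one for each union. Fix a solution. By exchange, we may assume that its restrictions to $G_2$ and $G_4$ are entries of these two tables.

Identify sets with vectors in $\mathbb F_2^n$. Draw a uniform linear map $\lambda:\mathbb F_2^n\to\mathbb F_2^y$, where $8L^e\le2^y<16L^e$, and sort each table by the hash values of the unions. Distinct sets collide with probability $2^{-y}$. So, with probability at least $3/4$, both entries of the fixed solution have hash values that are unique in their tables. Assume this happens.

Now draw $z\in\mathbb F_2^y$ uniformly. For a choice $\Phi$ of candidates on $G_1$, look up the first $G_2$-entry with hash value $z+\lambda(U(\Phi))$. If the two form a packing, record its union $S$ and its cost $u$. For a choice $\Psi$ on $G_3$, look up the first $G_4$-entry with hash value $z+\lambda(U')+\lambda(U(\Psi))$. If the two form a packing, record the complement $S'$ of its union in $U'$, and let $u'$ be $K'+1$ minus its cost. Two records with $S=S'$ and $u<u'$ give a solution. Such records exist when $z$ is the hash value of the union of the fixed solution on $G_1\cup G_2$.

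Shift all $u$ and $u'$ by a common amount to make them nonnegative. Then $u<u'$ holds exactly when, at some bit position, $u$ has a $0$, $u'$ has a $1$, and all higher bits agree. For each position this is a claw problem. The key of a record consists of its set and its higher bits. Choices with no record, or with the wrong bit, receive distinct dummy keys.

Claw finding takes time $L^{r/7+2/3}\poly(n,b)$, and amplifying over $z$ takes $O(L^{r/7+1/2})$ calls. The tables are built once, outside this amplification, in time $L^{2r/7+1}\poly(n,b)$.
\end{proof}

The second routine searches many trees when only their total size is known. It is a form of variable-time search~\cite{ambainis-vt}, and we prove the version that we need.

\begin{lemma}\label{lem:forest}
Suppose each $S\subseteq U$ of size $n/2$ has a nonempty tree $\mathcal T(S)$ whose depth, branching and exploration time have rate $0$. Let $\sum_S|\mathcal T(S)|\le W$ for a known integer $W=2^{O(n)}$. Let $V(S,B)$ be a procedure with recognizable success, whose time is $\sqrt B$ times a factor of rate $0$. Suppose that, for some $S^*$, it succeeds with constant probability whenever $B\ge|\mathcal T(S^*)|$. Then we can obtain a success, with constant probability, in time $\sqrt W$ times a factor of rate $0$.
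\end{lemma}
\begin{proof}
Let $\rho$ be the least odd integer above $2^{\eta n}$. Let $E$ be a factor of rate $0$ that covers the overheads of $V$ and of the size test. For each $j$ with $\rho^{2j}\le W$, we construct a procedure $A_j$ that outputs a set or fails. The number of these indices is bounded in terms of $k$. The procedures satisfy:
\begin{enumerate}
\item[(i)] each $S$ is output with probability at most $\rho^{2j}/W$;
\item[(ii)] if $j=0$ or $|\mathcal T(S^*)|\ge2\rho^{2j}$, then $S^*$ is output with probability at least $(2/\pi)^{2j}\rho^{2j}/W$;
\item[(iii)] the running time is $O(\rho^{j+1}E)$.
\end{enumerate}
The procedure $A_0$ draws a uniform number in $[W]$ and outputs the set of that rank, if there is one. For $j\ge1$, run $A_{j-1}$ and apply the size test with $B=2\rho^{2j}$ to the tree of its output. At most $W/\rho^{2j}$ sets can pass. By (i), the passing probability $\sin^2\theta$ is at most $\rho^{-2}$, so $\rho\theta\le\pi/2$. Let $A_j$ be the amplification of this procedure with $\rho$ calls. Since
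\[
\tfrac2\pi\,\rho\sin\theta\le\sin(\rho\theta)\le\rho\sin\theta,
\]
properties (i) and (ii) follow by induction. Each call takes time $O(\rho^jE)$, which gives (iii).

We try every $j$. For the largest $j$ that meets the condition in (ii), we have $|\mathcal T(S^*)|<2\rho^{2j+2}$. Running $A_j$ and then $V(\cdot,2\rho^{2j+2})$ takes time $O(\rho^{j+1}E)$ and succeeds with probability $\Omega(\rho^{2j}/W)$. Amplification gives the total time $O(\rho E\sqrt W)$.
\end{proof}

\subsection{The frequent case}\label{sec:frequent}

We first assume that
\begin{equation}\label{eq:frequent}
\mu(\Phi^*_I)\ge2^{-\gamma\sigma n}\quad\text{for every $I$ of level $\sigma$.}
\end{equation}
Divide the slots into groups $G_1,G_2,G_3,G_4$ of levels $d$, $\frac12-d$, $d$, $\frac12-d$. All four levels exceed $\sigma$.

\emph{Seeds.} For each group $G$, take a largest $I\subseteq G$ such that $r=|I|<\sigma k$ and
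\begin{equation}\label{eq:seed1}
\mu(\Phi^*_I)\le2^{-\gamma rq}.
\end{equation}
The empty set qualifies, so $I$ exists. We have
\begin{equation}\label{eq:seed2}
\mu(\Phi^*_{I\cup\{i\}})\ge2^{-\gamma(r+1)q}\quad\text{for all }i\in G\setminus I.
\end{equation}
This follows from maximality if $r+1<\sigma k$, and from~\eqref{eq:frequent} if $r+1=\sigma k$. The algorithm tries all of the at most $2^k$ choices for the four sets $I$.

Draw and store $\lceil n2^{\gamma\sigma n}\rceil$ independent uniform members of $\mathcal C$. This has rate $\gamma\sigma+\kappa$. Let $\nu(\Phi)$ be the fraction of the samples that contain $\Phi$. A packing $\Phi$ on $I$ is a \emph{seed} of $G$ if
\[
\tfrac12\,2^{-\gamma(r+1)q}\le\nu(\Phi)\le2\cdot2^{-\gamma rq}.
\]
Its list for a slot $i\in G\setminus I$ consists of the sets $X$ with
\[
\nu\big(\Phi\cup\{(i,X)\}\big)\ge\tfrac12\,2^{-\gamma(r+1)q}.
\]
Seeds and lists are found by sorting the samples. There are at most $2\cdot2^{\gamma(r+1)q}$ seeds. Inequality~\eqref{eq:sum} also holds for $\nu$, so each list has at most $4\cdot2^{\gamma q}$ members. Each seed is canonical by Lemma~\ref{lem:hereditary}, and is therefore determined by its union.

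The right sides of~\eqref{eq:seed1} and~\eqref{eq:seed2} each correspond to at least $n$ samples. By Chernoff bounds, with probability $1-O(ke^{-n/8})$ the following holds in all four groups: $\Phi^*_I$ is a seed, and its list for each slot $i$ contains $X_i^*$. Assume this happens.

Call a packing \emph{admissible} for $G$ if it consists of a seed and one member of that seed's list for each slot in an initial segment of $G\setminus I$. Then $\Phi^*_G$ is admissible, and the number of admissible packings of level $x$ is at most
\begin{equation}\label{eq:admissible}
2\cdot4^k\,2^{\gamma(xn+q)},
\end{equation}
which has rate $\gamma x$.

\emph{Tables.} For $G_2$ and for $G_4$, enumerate the admissible packings that fill the group, and store the cheapest one for each union. This has rate $\gamma(\frac12-d)$.

\emph{Search.} For $S\subseteq U$ of size $n/2$, the tree $\mathcal T(S)$ consists of a root and two subtrees. Let $r$ be the number of slots in a seed of $G_1$. The upper part of the first subtree enumerates the subsets of $S$ of size at most $rq$, adding elements in increasing order. If such a subset is the union of a seed, that seed is its child. The lower part then lists the admissible extensions of the seed inside $S$, one slot at a time.

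A vertex $\Phi$ that fills $G_1$ has as its value $f(\Phi)$ plus the cost of the $G_2$-entry for $S\setminus U(\Phi)$. The value is infinite if that entry is missing, and at all other vertices. The second subtree is defined in the same way from $G_3$, $G_4$ and $U\setminus S$. Depth, branching and exploration time all have rate $0$.

The procedure $V(S,B)$ uses backtracking with size bound $B$ to find a vertex of least value in each subtree. It succeeds if the two vertices give a partition of cost at most $K$. For $S^*=U(\Phi^*_{G_1\cup G_2})$, the two minima sum to at most $f(\Phi^*)\le K$, so Lemma~\ref{lem:forest} applies.

It remains to bound the total size of the trees. Summed over all $S$, the upper parts have rate $1+H(2\sigma)/2$. A packing of level $x$ lies inside $\binom{(1-x)n}{(1/2-x)n}$ sets $S$. By~\eqref{eq:admissible}, the lower vertices of level $x\le d$ have total rate
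\begin{equation}
\varphi(x)=\gamma x+(1-x)\,H\Big(\frac{1/2-x}{1-x}\Big).
\end{equation}
On $[0,d]$ we have $\varphi'(x)=\gamma-\log\frac{1-x}{1/2-x}>\gamma-2>0$. The search therefore has rate
\begin{equation}
\max\Big\{\frac12+\frac{H(2\sigma)}4,\ \frac{\varphi(d)}2\Big\}.
\end{equation}

\subsection{The rare case}\label{sec:rare}

Now assume that~\eqref{eq:frequent} fails. For $\sigma\le x\le\tau$, define
\begin{equation}
g(x)=2T-(2T-\gamma\sigma)\Big(\frac{1-x}{1-\sigma}\Big)^{7/4}.
\end{equation}
This function is concave, with $g(\sigma)=\gamma\sigma$ and $0<g'<3$. It is chosen so that
\begin{equation}\label{eq:ode}
\tfrac12\,g(x)+\tfrac27\,(1-x)\,g'(x)=T .
\end{equation}
At the right endpoint,
\begin{equation}\label{eq:end}
g(\tau)=1.4794-0.985\,(47/70)^{7/4}>0.9887,
\end{equation}
whereas $H(\tau)<0.9882$.

\emph{The group to be guessed.} Take a largest set $I$ whose level $\alpha$ lies in $[\sigma,\tau]$ and which satisfies
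\begin{equation}\label{eq:rare}
\mu(\Phi^*_I)<2^{-g(\alpha)n}.
\end{equation}
Such a set exists because~\eqref{eq:frequent} fails. Its level is not $\tau$: by~\eqref{eq:N} and~\eqref{eq:end}, we have $\mu(\Phi^*_I)\ge1/N\ge2^{-g(\tau)n}$ for large $n$. Hence $\alpha+1/k\le\tau$. Put
\[
B=\max\{1,\,N2^{-g(\alpha+1/k)n}\},\qquad L=2\cdot2^{g'(\alpha)q}.
\]
The maximality of $I$ and Lemma~\ref{lem:hereditary} give
\begin{equation}\label{eq:heavy}
\deg(\Phi^*_I)\ge\deg(\Phi^*_{I\cup\{i\}})\ge B\quad\text{for all }i\notin I.
\end{equation}
By~\eqref{eq:rare} and the concavity of $g$,
\begin{equation}\label{eq:light}
\deg(\Phi^*_I)<B\,2^{(g(\alpha+1/k)-g(\alpha))n}\le BL/2 .
\end{equation}

\emph{One trial.} The algorithm tries all sets $I$ with level in $[\sigma,\tau)$. For each, it amplifies the following trial.
\begin{enumerate}
\item Draw a uniform $\Psi\in\mathcal C$. Fail unless $\Psi$ uses every slot of $I$, and otherwise put $\Phi=\Psi_I$.
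\item For each slot $i\notin I$ and each $q$-set $X\subseteq U\setminus U(\Phi)$, apply Lemma~\ref{lem:access}(b) with threshold $B$ to $\Phi\cup\{(i,X)\}$. The accepted sets form the list of slot $i$. Fail if some list has more than $L$ members.
\item Apply Lemma~\ref{lem:lists} to these lists, with $U'=U\setminus U(\Phi)$ and $K'=K-f(\Phi)$.
\end{enumerate}

For the correct $I$, Step~1 yields $\Phi=\Phi^*_I$ with probability $\mu(\Phi^*_I)\ge B/N$. In that event, the list of each slot $i$ contains $X_i^*$ by~\eqref{eq:heavy}. Every accepted extension has degree at least $B/2$, so by~\eqref{eq:sum} and~\eqref{eq:light} no list has more than $L$ members. Step~3 then succeeds with constant probability. Thus $O(\sqrt{N/B})$ calls to the trial suffice.

\emph{Cost.} For every $\Phi$, correct or not, Steps~1 and~2 take time $\sqrt B$ times a factor of rate $\kappa$. The threshold cancels, since
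\[
\sqrt{N/B}\cdot\sqrt B=\sqrt N .
\]
Over all calls, these two steps therefore have rate $H(\tau)/2+\kappa$.

Step~3 has $(1-\alpha)k$ slots, so one execution has rate $\frac27(1-\alpha)g'(\alpha)$. The number of calls is $O(2^{g(\alpha+1/k)n/2})$, which has rate $g(\alpha)/2$. By~\eqref{eq:ode}, Step~3 has total rate $T$.

\subsection{Running time}\label{sec:runtime}

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}\hline\hline
\textbf{Step} & \textbf{Rate} & \textbf{At most}\\\hline
Classical precomputation & $H(\beta)$ & 0.7396\\\hline
Frequent: sampling & $\gamma\sigma+\kappa$ & 0.7395\\
Frequent: tables & $\gamma(1/2-d)$ & 0.7386\\
Frequent: upper tree parts & $1/2+H(2\sigma)/4$ & 0.7262\\
Frequent: lower tree parts & $\varphi(d)/2$ & 0.7388\\\hline
Rare: guess and lists & $H(\tau)/2+\kappa$ & 0.7392\\
Rare: completion & $T$ & 0.7397\\\hline\hline
\end{tabular}
\caption{Rates of all steps for the constants in~\eqref{eq:constants}.}
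\label{tab:rates}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run the algorithms of Sections~\ref{sec:frequent} and~\ref{sec:rare}. Their time bounds hold on every input. If $K\ge f(\Phi^*)$, at least one of them succeeds with constant probability.

Table~\ref{tab:rates} lists the rates. Its entries and~\eqref{eq:end} follow from these evaluations, rounded to five decimals:
\begin{align*}
H(0.209)&=0.73957, & H(0.436)&=0.98815,\\
H(9/218)&=0.24815, & H(0.32)&=0.90438,\\
\varphi(0.261)&=1.47754, & (47/70)^{7/4}&=0.49802.
\end{align*}
In particular, $\kappa=0.218+0.109\,H(9/218)<0.2451$. So~\eqref{eq:partition} is solved at rate $0.7397$.

Since $\eta\to0$ as $k\to\infty$, we can fix $k$ so that the $O(\eta)$ term is below $10^{-4}$. The exponent is then below $0.7398<\log1.67=0.73984\ldots$. The $Q^k$ choices of states, the binary search on $K$, and the repetitions that keep the total error below $1/3$ contribute a polynomial in the input length and $P$. The schedule is recovered by concatenating the $k$ walks. As $n<J+k$, the total time is $O^*(1.67^J)$.
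\end{proof}

\begin{corollary}
Set Cover on $n$ elements, with sets of any size and nonnegative integer weights written in binary, can be solved with bounded error in quantum time $1.67^n$ times a polynomial in the input length.
\end{corollary}
\begin{proof}
We may assume that every element lies in some set. Take the elements as jobs and the sets as machines. A job is eligible on the sets that contain it, $o_m$ is the weight of set $m$, and all other data are zero. The machines used by a schedule form a cover of the same cost, and every cover yields a schedule of no greater cost. Apply Theorem~\ref{thm:main} with $P=0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In this work we gave an exact quantum-classical algorithm for Production Assignment and Scheduling in which the role of every quantum step is explicit. Its exponential base is $1.67$, compared with $2$ for classical dynamic programming. For Set Cover it improves the earlier quantum bases $1.728$ and $1.70961$. The gain comes from letting optimal solutions of smaller subproblems determine the search space.

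The result has clear limits. It assumes a fault-tolerant computer with exponentially large random-access memory, it is pseudo-polynomial in the processing times, and its polynomial factor has a very large degree. It therefore predicts no gain on the instances of~\cite{awasthi}. It compares upper bounds and does not exclude a faster classical algorithm, as the one-machine case shows. It remains open whether the problem of~\cite{awasthi} can be solved in subexponential time for any number of machines, and whether the dependence on $P$ can be removed.

\end{document}
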